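\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[A principal branch of multiple polylogarithms]
{A principal branch of multiple polylogarithms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of Furusho's theorem on the analytic continuation of
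Carlitz multiple (star) polylogarithms and on their monodromy modules.
One choice of a hyperplane in the field of constants singles out a principal
branch of all these functions at once, and the theorem is read off from it.
The branch is locally analytic in all the variables. We also give short proofs
of Furusho's results on (1) the logarithms of tensor powers of the Carlitz
module, (2) orthogonality, and (3) the Eulerian property.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The classical polylogarithm $\sum_{i\geqslant1}z^i/i^n$ has radius of
convergence one. It is also obtained from $z/(1-z)$ by integrating $n$ times
against $dz/z$, and this description turns it into a multivalued function on
$\mathbb P^1(\C)\setminus\{0,1,\infty\}$. Multiple polylogarithms are continued
by iterated integrals in the same way (cf.\ \cite{Z}). In one variable there is
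a familiar way to keep track of the branches. One cuts the plane once and for
all, so that every integration has a preferred result. All the other branches
then come from the principal ones by inserting constants of integration.

Over function fields, Anderson and Thakur \cite{AT90} studied the
\emph{Carlitz polylogarithm}. Chang \cite{C} introduced the \emph{Carlitz
multiple polylogarithm}
$$
\Li_{n_1,\dots,n_d}(z_1,\dots,z_d)=\sum_{0\leqslant i_1<\cdots<i_d}
\frac{z_1^{q^{i_1}}\cdots z_d^{q^{i_d}}}{L_{i_1}^{n_1}\cdots L_{i_d}^{n_d}}
$$
(the notation is explained in \S\ref{sec:prep} and \S\ref{sec:series}), and
Chang and Mishiba \cite{CM} its star version. Furusho \cite{F} discovered that
the Artin--Schreier operator $\wp(f)=f-f^{(1)}$ on the Tate algebra can take the
place of differentiation. He attached to each point a class of vectors modulo a
\emph{monodromy module}. His main result
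\cite[Theorems 1.4.4 and 1.5.4]{F} is that this class extends the series and has
local analytic lifts in the variable $z_d$.\footnote{Numbers of statements in
\cite{F} refer to the version dated February 4, 2022.} Chen carried the method
over to Drinfeld logarithms \cite{Ch1} and to Kochubei multiple polylogarithms
\cite{Ch2}. In these works $\wp^{-1}$ is a map to a quotient module, and a
branch is a lift chosen afterwards. One then has to follow the ambiguity through
each stage of the construction, and to show that the lifts converge at the point
$t=\theta$ where they are evaluated.

Our purpose is to shorten the proof by making the cut first. We fix an
$\F_q$-hyperplane $W\subset\C_\infty$ which contains the open unit disc but not
$1$, and we solve every Artin--Schreier equation inside $W$. This gives a
single-valued $\F_q[t]$-linear right inverse $S$ of $\wp$, and iterating $S$
gives the principal branch. The monodromy formula is then just the linearity of
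$S$. The branch is equal to the series on the region of convergence, because a
solution of small norm has its coefficients in $W$. The proof forms no quotient
modules and uses no entire functions. It treats all depths, with or without
star, together. The difference equations are Furusho's, since they define the
object in question, and so is the idea of solving them coefficient by
coefficient \cite[Lemma 1.1.1]{F}. Writing nested sums as iterates of one
summation operator is also standard (cf.\ \cite{EG}). What we add is the
normalization by $W$ and the proof built on it.

In \S\ref{sec:cont} we prove the continuation theorem
(Theorem \ref{thm:main}), quoting no earlier result, and we extend its local
analyticity from $z_d$ to all the variables. In \S\ref{sec:app}, which is not
needed for that proof, we recover the three applications given in \cite{F}.

\section{The principal branch of Carlitz multiple polylogarithms}\label{sec:cont}

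The operator $S$ is constructed in \S\ref{sec:prep}. The series and Furusho's
definition of their branches are recalled in \S\ref{sec:series}, and the theorem
is proved in \S\ref{sec:proof}.

\subsection{Notation and a key lemma}\label{sec:prep}
We use the following symbols.
\begin{itemize}
\item $A=\F_q[\theta]$, $K=\F_q(\theta)$, $K_\infty=\F_q((1/\theta))$
\item $\C_\infty$: the completion of an algebraic closure of $K_\infty$, with
$|\theta|=q$
\item $\bar K$: the algebraic closure of $K$ in $\C_\infty$
\item $\mathfrak m=\{x\in\C_\infty : |x|<1\}$
\item $\TT_r$ ($r\geqslant1$): the Banach algebra of series
$f=\sum a_kt^k\in\C_\infty[[t]]$ with $|a_k|r^k\to0$, under the multiplicative
norm $\|f\|_r=\max|a_k|r^k$. We put $\TT=\TT_1$. The evaluation
$f\mapsto f(\theta)$ is continuous on $\TT_q$.
\item $f^{(i)}=\sum a_k^{q^i}t^k$: the Frobenius twist. For $i\geqslant0$ it is
an $\F_q[t]$-algebra endomorphism of $\TT_r$ with
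$\|f^{(i)}\|_r\leqslant\|f\|_r^{q^i}$.
\item $\wp:\TT\to\TT$: the $\F_q[t]$-linear map $f\mapsto f-f^{(1)}$. Its kernel
is $\F_q[[t]]\cap\TT=\F_q[t]$.
\end{itemize}
Since $\F_q\cap\mathfrak m=0$, we can fix an $\F_q$-subspace $W$ with
$$
\mathfrak m\subset W,\qquad \C_\infty=\F_q\oplus W .
$$

\begin{lem}\label{lem:S}
For each $f\in\TT$ there is a unique $S(f)\in\TT$ with coefficients in $W$ such
that $\wp(S(f))=f$. The map $S$ is $\F_q[t]$-linear, and
$S(\TT_r)\subset\TT_r$ for all $r\geqslant1$.
\end{lem}

\begin{proof}
The map $x\mapsto x-x^q$ sends $\C_\infty$ onto itself with kernel $\F_q$, so it
restricts to an $\F_q$-linear bijection $W\to\C_\infty$. Let $s$ be the inverse.
If $x\in W$ and $c\in\F_q^\times$, then $x-c\notin W$, so $|x-c|\geqslant1$. Hence
$$
|x-x^q|=\prod_{c\in\F_q}|x-c|\geqslant|x|\qquad(x\in W),
$$
that is, $|s(a)|\leqslant|a|$. Put $S(\sum a_kt^k)=\sum s(a_k)t^k$.
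\end{proof}

\subsection{The series and their branches}\label{sec:series}
We fix $\ep\in\{0,1\}$. The case $\ep=1$ is that of multiple polylogarithms and
the case $\ep=0$ is that of multiple star polylogarithms. We omit $\ep$ from the
notation. Put
$$
J_d=\{(i_1,\dots,i_d)\in\Z_{\geqslant0}^d : i_j+\ep\leqslant i_{j+1}
\text{ for } 1\leqslant j<d\}.
$$
Limits over $J_d$ are taken along the complements of finite subsets. For positive
integers $n_1,\dots,n_d$ we write $w=n_1+\cdots+n_d$ and
\begin{equation}\label{eq:Li}
\Li_{n_1,\dots,n_d}(z_1,\dots,z_d)=\sum_{J_d}
\frac{z_1^{q^{i_1}}\cdots z_d^{q^{i_d}}}{L_{i_1}^{n_1}\cdots L_{i_d}^{n_d}},
\qquad L_i=\prod_{m=1}^i(\theta-\theta^{q^m}).
\end{equation}
Let $\D=\D_{n_1,\dots,n_d}\subset\C_\infty^d$ be the region where this series
converges, that is, where its terms tend to $0$.

Choose a $(q-1)$-th root of $-\theta$ and put
$$
\Omega=(-\theta)^{-q/(q-1)}\prod_{m\geqslant1}\Bigl(1-\frac t{\theta^{q^m}}\Bigr),
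\qquad \tilde\pi=\frac1{\Omega(\theta)}.
$$
The product shows that $\Omega\in\TT_q^\times$, that $\|\Omega\|_q=q^{-q/(q-1)}$,
and that $\Omega=(t-\theta^q)\Omega^{(1)}$. Thus
$\Omega^{(i)}(\theta)=(\tilde\pi L_i)^{-1}$. Set
\begin{equation}\label{eq:f}
f_j=\Omega^{n_j}z_j\in\TT_q\qquad(1\leqslant j\leqslant d).
\end{equation}
Then the general term of \eqref{eq:Li} is
\begin{equation}\label{eq:term}
\tilde\pi^{w}\bigl(f_1^{(i_1)}\cdots f_d^{(i_d)}\bigr)(\theta).
\end{equation}
As $|L_i|=q^{(q^{i+1}-q)/(q-1)}$, its absolute value is
$|\tilde\pi|^w\prod_j\|f_j\|_q^{q^{i_j}}$. Therefore
\begin{equation}\label{eq:D}
(z_1,\dots,z_d)\in\D\iff\prod_j\|f_j\|_q^{q^{i_j}}\to0\ \text{ over }J_d.
\end{equation}

\begin{defn}[Furusho]\label{def:F}
For $f_1,\dots,f_d\in\TT$ and $c\in\{0,1\}$, let $\Sol_c$ be the set of
$F=(F_1,\dots,F_d)\in\TT^d$ such that
\begin{equation}\label{eq:sys}
\wp(F_k)=f_kF_{k+1}^{(\ep)}\quad(1\leqslant k\leqslant d),
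\qquad\text{where } F_{d+1}=c .
\end{equation}
When the $f_j$ are given by \eqref{eq:f}, the \emph{set of branches} and the
\emph{monodromy module} are
$$
\vec\Li(z_1,\dots,z_d)=\{\tilde\pi^wF(\theta):F\in\Sol_1\},\qquad
M=\{\tilde\pi^wF(\theta):F\in\Sol_0\}.
$$
\end{defn}

It is part of the theorem below that $F(\theta)$ makes sense and that
$\vec\Li$ is a class modulo $M$.

\begin{rem}
These are the objects of \cite[Definitions 1.4.3 and 1.5.3]{F}, where the
coordinates are listed in reverse order for $\ep=1$. There $\Sol_0$ appears as
the span of $d$ of its elements, the $j$-th having $F_j=1$ and $F_k=0$ for $k>j$.
Any such family spans $\Sol_0$, because the last nonzero coordinate of an element
of $\Sol_0$ lies in $\ker\wp=\F_q[t]$.
\end{rem}

\subsection{Continuation in every depth}\label{sec:proof}
We first solve \eqref{eq:sys}, then compare the solution with the series, and
finally put $t=\theta$.

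\subsubsection{Algebraic step}
For $f_1,\dots,f_d\in\TT$ define
$$
I(\emptyset)=1,\qquad
I(f_1,\dots,f_d)=S\bigl(f_1\cdot I(f_2,\dots,f_d)^{(\ep)}\bigr).
$$
By Lemma \ref{lem:S}, this is $\F_q[t]$-linear in each $f_j$, and it lies in
$\TT_r$ if all the $f_j$ do.

\begin{prop}\label{prop:sol}
The elements of $\Sol_c$ are exactly the vectors given by
$$
F_k=\sum_{j=k}^{d+1}c_j\,I(f_k,\dots,f_{j-1})\qquad(1\leqslant k\leqslant d)
$$
with $c_1,\dots,c_d\in\F_q[t]$ and $c_{d+1}=c$.
\end{prop}

\begin{proof}
The $k$-th equation of \eqref{eq:sys} says that
$F_k=c_k+S(f_kF_{k+1}^{(\ep)})$ for some $c_k\in\F_q[t]$. Substitute these into
one another, starting from $k=d$, and expand by $\F_q[t]$-linearity.
\end{proof}

\subsubsection{Convergence step}
Here we use the inclusion $\mathfrak m\subset W$ once more.

\begin{prop}\label{prop:series}
Let $r\geqslant1$ and $f_1,\dots,f_d\in\TT_r$. Suppose that
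$b(\mathbf i)=\prod_j\|f_j\|_r^{q^{i_j}}$ tends to $0$ over $\mathbf i\in J_d$. Then
$$
I(f_1,\dots,f_d)=\sum_{J_d}f_1^{(i_1)}\cdots f_d^{(i_d)}\qquad\text{in }\TT_r .
$$
\end{prop}

\begin{proof}
We use induction on $d$. The cases $d=0$ and $f_1=0$ are trivial, so we exclude
them. The sum converges in $\TT_r$; call it $\Sigma$. The tuples with $i_1=0$
are the $(0,i_2+\ep,\dots,i_d+\ep)$ with $(i_2,\dots,i_d)\in J_{d-1}$. So
$f_2,\dots,f_d$ also satisfy the hypothesis, and the terms with $i_1=0$ add up to
$f_1I(f_2,\dots,f_d)^{(\ep)}$. The remaining terms add up to $\Sigma^{(1)}$. Hence
$$
\wp(\Sigma)=f_1I(f_2,\dots,f_d)^{(\ep)}.
$$
Adding $m$ to all the entries of $\mathbf i$ replaces $b(\mathbf i)$ by
$b(\mathbf i)^{q^m}$, which tends to $0$ as $m\to\infty$. So every
$b(\mathbf i)$ is less than $1$, and $\|\Sigma\|_r<1$. The coefficients of
$\Sigma$ thus lie in $\mathfrak m\subset W$, and the uniqueness in
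Lemma \ref{lem:S} gives $\Sigma=I(f_1,\dots,f_d)$.
\end{proof}

\subsubsection{Evaluation step}
From now on we take $r=q$.

\begin{defn}
The \emph{principal branch} is the $\F_q$-multilinear function
$$
\Li^W_{n_1,\dots,n_d}(z_1,\dots,z_d)
=\tilde\pi^w\,I(\Omega^{n_1}z_1,\dots,\Omega^{n_d}z_d)(\theta)
$$
on $\C_\infty^d$. In depth $0$ it is $1$. For $1\leqslant j\leqslant d+1$, let
$v_j\in\C_\infty^d$ be the vector whose $k$-th coordinate is
$$
\tilde\pi^{\,w-(n_k+\cdots+n_{j-1})}\,\Li^W_{n_k,\dots,n_{j-1}}(z_k,\dots,z_{j-1})
$$
for $k\leqslant j$, and $0$ for $k>j$. Only $v_{d+1}$ depends on $z_d$.
\end{defn}

The following contains \cite[Theorems 1.4.4 and 1.5.4]{F}, together with the
construction to which they refer.

\begin{thm}\label{thm:main}
Let $\ep\in\{0,1\}$, $n_1,\dots,n_d\geqslant1$ and $z_1,\dots,z_d\in\C_\infty$.

{\rm(1)} The sets $\Sol_0$ and $\Sol_1$ lie in $\TT_q^d$. The module
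$M\subset\C_\infty^d$ is discrete, with $A$-basis $v_1,\dots,v_d$, and
$$
\vec\Li(z_1,\dots,z_d)=v_{d+1}+M .
$$
So $z_d\mapsto\vec\Li(z_1,\dots,z_d)$ is an $\F_q$-linear map
$\C_\infty\to\C_\infty^d/M$, independent of $W$, and $z_d\mapsto v_{d+1}$ is an
$\F_q$-linear lift of it.

{\rm(2)} We have $\Li^W_{n_1,\dots,n_d}=\Li_{n_1,\dots,n_d}$ on $\D$. In
particular $\vec\Li(z_1,\dots,z_d)$ is the class of the vector
$$
\bigl(\tilde\pi^{\,n_1+\cdots+n_{k-1}}\,
\Li_{n_k,\dots,n_d}(z_k,\dots,z_d)\bigr)_{1\leqslant k\leqslant d}
$$
whenever the series in it converge.

{\rm(3)} As a function of $z_d$, the lift $v_{d+1}$ is given by a convergent
power series on a disc around each point of $\C_\infty$.
\end{thm}

\begin{proof}
(1) The $f_j$ of \eqref{eq:f} lie in $\TT_q$. By Proposition \ref{prop:sol}, all
solutions lie in $\TT_q^d$, and the vectors $\tilde\pi^wF(\theta)$ with
$F\in\Sol_c$ are exactly the sums $c\,v_{d+1}+\sum_{j\leqslant d}c_j(\theta)v_j$
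with $c_j\in\F_q[t]$. The matrix $(v_1,\dots,v_d)$ is triangular with diagonal
entries $\tilde\pi^w$. So $M$ is the image of $A^d$ under a linear automorphism
of $\C_\infty^d$, and it is discrete. Definition \ref{def:F} does not involve $W$.

(2) By \eqref{eq:D}, Proposition \ref{prop:series} applies with $r=q$. Evaluate
at $\theta$ and use \eqref{eq:term}.

(3) Choose $C\geqslant1$ with $\|f_j\|_q\leqslant C$ for $j<d$, and let $h$
satisfy $\eta:=C^{d-1}\|\Omega^{n_d}h\|_q<1$. For the point
$(z_k,\dots,z_{d-1},h)$, the product in \eqref{eq:D} is at most $\eta^{q^{i_d}}$,
where $i_d$ is the last index. So this point lies in $\D_{n_k,\dots,n_d}$. By
additivity and (2),
$$
\Li^W_{n_k,\dots,n_d}(z_k,\dots,z_d+h)
=\Li^W_{n_k,\dots,n_d}(z_k,\dots,z_d)+\Li_{n_k,\dots,n_d}(z_k,\dots,z_{d-1},h),
$$
and the last term is a convergent power series in $h$.
\end{proof}

\begin{rem}
If $(z_1,\dots,z_d)\in\D$ and no $z_j$ is zero, then all the series in (2)
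converge, as we saw in the proof of Proposition \ref{prop:series}. If some $z_j$
is zero, the shorter series may diverge, so the proviso in (2) is needed for the
statement to have a meaning.
\end{rem}

\begin{rem}
The two propositions allow arbitrary $f_j$. With $r=1$ and
$f_j=\Omega^{n_j}Z_j$, $Z_j\in\TT$, they give the $t$-motivic form of the
continuation \cite[Propositions 1.4.2(1) and 1.5.2(1)]{F}. With $r=q$ and
$f_j=z_j^q(\theta^q-t)^{-n_j}$, they continue the Kochubei multiple
polylogarithms. Regularity at $t=\theta$ is then automatic, whereas \cite{Ch2}
deduces it from \cite[Proposition 3.1.3]{ABP}.
\end{rem}

In \cite{F} only $z_d$ varies. The principal branch lets the other variables
move as well.

\begin{prop}
The function $\Li^W_{n_1,\dots,n_d}$ is locally analytic on $\C_\infty^d$.
\end{prop}

\begin{proof}
Call a map $G:\C_\infty^d\to\TT_q$ locally analytic if, near each point $z$, we
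have $G(z+h)=G(z)+\sum_{\nu\neq0}G_\nu h^\nu$ for a convergent power series with
$G_\nu\in\TT_q$. Products and twists of such maps are again locally analytic, so
it is enough to prove the same for $S\circ G$. On a small enough polydisc, all
the terms $G_\nu h^\nu$ have norm less than $1$. There, additivity of $S$ and the
case $d=1$ of Proposition \ref{prop:series} give
$$
S(G(z+h))=S(G(z))+\sum_{i\geqslant0}\sum_{\nu\neq0}G_\nu^{(i)}h^{q^i\nu},
$$
which is a convergent power series in $h$.
\end{proof}

\section{Applications}\label{sec:app}

We turn to the results of \cite[\S2]{F}. Logarithms of tensor powers of the
Carlitz module are treated in \S\ref{sec:log}, orthogonality in
\S\ref{sec:orth}, and the Eulerian property in \S\ref{sec:euler}.

\subsection{The logarithm of a tensor power of the Carlitz module}\label{sec:log}
Let $n\geqslant1$. On $x=(x_1,\dots,x_n)^\T\in\C_\infty^n$, the element $t$ acts
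in the $n$-th tensor power of the Carlitz module by
$$
\rho(x)=(\theta+N)x+(0,\dots,0,x_1^q)^\T,\qquad Nx=(x_2,\dots,x_n,0)^\T .
$$
Define $\iota:\C_\infty^n\to\C_\infty[t]$ and $\delta:\TT_q\to\C_\infty^n$ by
$$
\iota(x)=\sum_{k=1}^nx_k(t-\theta)^{n-k},\qquad
\delta\Bigl(\sum_{i\geqslant0}a_i(t-\theta)^i\Bigr)=(a_{n-1},\dots,a_0)^\T .
$$
Then $\delta\iota$ is the identity and $\delta(tf)=(\theta+N)\delta(f)$.

We use the following facts from \cite[\S2]{AT90}. There is a unique series
$\Log(x)=x+\sum_{i\geqslant1}Q_ix^{(i)}$, with $Q_i\in\Mat_n(\C_\infty)$, such
that $\Log\circ\rho=(\theta+N)\circ\Log$. Its formal inverse $\Exp$ converges
everywhere, is surjective, and has kernel $\Lambda=\delta(\Omega^{-n}\F_q[t])$.

Put
$$
\lambda(x)=\delta\bigl(\Omega^{-n}S(\Omega^n\iota(x))\bigr).
$$
Its class modulo $\Lambda$ is the map $\vec\Log_n$ of \cite[Definition 2.1.1]{F}.

\begin{thm}[{\cite[Proposition 2.1.2 and Theorem 2.1.3]{F}}]\

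{\rm(1)} We have $\lambda(\rho(x))\equiv(\theta+N)\lambda(x)\bmod\Lambda$ for all $x$.

{\rm(2)} We have $\lambda(x)=\Log(x)$ if $|x_k|<q^{\,k-n+nq/(q-1)}$ for all $k$.

{\rm(3)} The map $\lambda\bmod\Lambda$ is the inverse of
$\Exp:\C_\infty^n/\Lambda\to\C_\infty^n$.
\end{thm}

\begin{proof}
(1) Put $g=(t-\theta)^n\Omega^nx_1$, so that $g^{(1)}=\Omega^nx_1^q$. Since
$\iota(\rho(x))=t\,\iota(x)-(t-\theta)^nx_1+x_1^q$, we have
$$
\Omega^n\iota(\rho(x))=t\,\Omega^n\iota(x)-\wp(g).
$$
Write $S(\wp(g))=g-c$ with $c\in\F_q[t]$. As $\delta(\Omega^{-n}g)=0$, we obtain
\begin{equation}\label{eq:lambda}
\lambda(\rho(x))=(\theta+N)\lambda(x)+\delta(\Omega^{-n}c).
\end{equation}

(2) In this region $\|\Omega^n\iota(x)\|_q<1$. By Proposition \ref{prop:series},
$\lambda(x)$ is the sum of the series
$\sum_{i\geqslant0}\delta\bigl(\Omega^{-n}(\Omega^n\iota(x))^{(i)}\bigr)$, which
has the form $x+\sum_{i\geqslant1}Q_ix^{(i)}$. For small $x$ the coefficients of
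$g$ lie in $W$, so $c=0$ in \eqref{eq:lambda}. The series therefore satisfies the
equation which characterizes $\Log$.

(3) We argue as in \cite{F}. Given $x$, write $x=(\theta+N)^my$ with $y$ so small
that $\lambda(\Exp(y))=y$, which is possible by (2). By (1) and
$(\theta+N)\Lambda\subset\Lambda$,
$$
\lambda(\Exp(x))=\lambda(\rho^m(\Exp(y)))\equiv(\theta+N)^my=x\mod\Lambda .
$$
Since $\Exp:\C_\infty^n/\Lambda\to\C_\infty^n$ is bijective, the claim follows.
\end{proof}

\begin{rem}
The identity for $\iota(\rho(x))$ is the one behind Anderson's exponentiation
theorem (cf.\ \cite[\S3.4]{NP}). The expression of $\Log$ by Taylor coefficients
at $\theta$ is found in \cite{CGM,GN}. It is an input to the proof in \cite{F},
while here it comes out of \eqref{eq:lambda}.
\end{rem}

\subsection{The orthogonality relation}\label{sec:orth}
On the region of convergence, the next relation is due to Chang and Mishiba
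\cite{CM}, and its $t$-motivic form is in \cite{GN}.

\begin{thm}[{\cite[Theorem 2.2.1 and Corollary 2.2.2]{F}}]
Let $f_1,\dots,f_d\in\TT$. Let $(F_1,\dots,F_d)$ belong to $\Sol_1$ for
$(f_1,\dots,f_d)$ with $\ep=1$, and let $(G_d,\dots,G_1)$ belong to $\Sol_1$ for
$(f_d,\dots,f_1)$ with $\ep=0$. Put $F_{d+1}=G_0=1$. Then
$$
\sum_{k=0}^d(-1)^kG_kF_{k+1}\in\F_q[t].
$$
In particular, for the $f_j$ of \eqref{eq:f}, the values
$\Li^{\star,o}_{n_k,\dots,n_1}=\tilde\pi^{n_1+\cdots+n_k}G_k(\theta)$ and
$\Li^o_{n_k,\dots,n_d}=\tilde\pi^{n_k+\cdots+n_d}F_k(\theta)$ of any two branches
satisfy
$$
\sum_{k=0}^d(-1)^k\,\Li^{\star,o}_{n_k,\dots,n_1}\,\Li^o_{n_{k+1},\dots,n_d}
\in\tilde\pi^wA .
$$
\end{thm}

\begin{proof}
Put $u_k=f_kG_{k-1}F_{k+1}^{(1)}$ for $1\leqslant k\leqslant d$, and
$u_0=u_{d+1}=0$. Since $\wp(G_k)=f_kG_{k-1}$ for $k\geqslant1$, we have
$$
\wp(G_kF_{k+1})=\wp(G_k)F_{k+1}^{(1)}+G_k\wp(F_{k+1})=u_k+u_{k+1}
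\qquad(0\leqslant k\leqslant d).
$$
So $\wp$ kills the alternating sum. For the second claim put $t=\theta$.
\end{proof}

\subsection{Eulerian branches}\label{sec:euler}
Let $z_1,\dots,z_d\in\bar K$, and let the $f_j$ be as in \eqref{eq:f}. For
$F\in\Sol_1$, the value $\tilde\pi^wF_1(\theta)$ of the multiple (star)
polylogarithm is called \emph{Eulerian} if $F_1(\theta)\in K$.

Let $\E$ be the ring of everywhere convergent series in $\bar K[[t]]$ whose
coefficients generate a finite extension of $K_\infty$. It contains $\Omega$ and
is stable under twisting. We quote two results.
\begin{itemize}
\item \cite[Theorem 3.1.1]{ABP} Suppose that $\Phi\in\Mat_\ell(\bar K[t])$ has
determinant $a(t-\theta)^m$ with $a\neq0$, and that a column $\psi\in\E^\ell$
satisfies $\psi^{(-1)}=\Phi\psi$. Then every $\bar K$-linear relation among the
entries of $\psi(\theta)$ is the value at $\theta$ of a $\bar K[t]$-linear
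relation among the entries of $\psi$.
\item \cite[Lemma 3.3.2]{P} An element of the fraction field of $\TT$ which is
fixed by twisting lies in $\F_q(t)$.
\end{itemize}

\begin{thm}[{\cite[Theorems 2.3.2 and 2.3.4]{F}}]\label{thm:euler}
Let $\ep\in\{0,1\}$ and $F,F'\in\Sol_1$. Suppose that $F_k(\theta)\neq0$ for
$2\leqslant k\leqslant d$. If $F_1(\theta)\in K$, then $F'_1(\theta)\in K$.
\end{thm}

\begin{proof}
The method is that of \cite[Theorem 2.5.2]{CPY}, as in \cite{F}. We shorten it by
applying the lifted relation directly to $F'$.

The map $S$ preserves $\E$. Indeed it preserves every $\TT_r$, we have
$s(\bar K)\subset\bar K$, and $s(a)=\sum_{i\geqslant0}a^{q^i}\in K_\infty(a)$ for
$a\in\bar K\cap\mathfrak m$. So all $F_k$ and $F_k'$ lie in $\E$ by
Proposition \ref{prop:sol}. The function $\Omega$ has a simple zero at
$\theta^{q^m}$ for each $m\geqslant1$. Evaluating \eqref{eq:sys} there gives
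$F_k(\theta^{q^m})=F_k(\theta^{q^{m-1}})^q$, and hence
\begin{equation}\label{eq:frob}
F_k(\theta^{q^m})=F_k(\theta)^{q^m}.
\end{equation}
The same holds for $F'$.

Put $w_k=n_1+\cdots+n_k$, and let $\psi$ be the column with entries
$\psi_k=\Omega^{w_{k-1}}F_k$ for $1\leqslant k\leqslant d+1$. Define $\psi'$
similarly from $F'$. From \eqref{eq:sys} and $\Omega^{(-1)}=(t-\theta)\Omega$ we get
$\psi_{d+1}^{(-1)}=(t-\theta)^w\psi_{d+1}$ and
$$
\psi_k^{(-1)}=(t-\theta)^{w_{k-1}}\psi_k
+z_k^{1/q}(t-\theta)^{\ep w_k}\psi_{k+1}^{(\ep-1)}\qquad(1\leqslant k\leqslant d).
$$
Thus $\psi^{(-1)}=\Phi\psi$ and $\psi'^{(-1)}=\Phi\psi'$ for one and the same
upper triangular $\Phi\in\Mat_{d+1}(\bar K[t])$, whose diagonal entries are
$1,(t-\theta)^{w_1},\dots,(t-\theta)^{w_d}$.

Apply \cite{ABP} to the column $(1,\psi_1,\dots,\psi_{d+1})^\T$, the block matrix
$\mathrm{diag}(1,\Phi)$ and the relation $\psi_1(\theta)-F_1(\theta)\cdot1=0$.
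Dividing by the coefficient of $\psi_1$, we find a row $P=(1,P_2,\dots,P_{d+1})$
over $\bar K(t)$ with $P\psi\in\bar K(t)$. Then
$$
(P^{(-1)}\Phi-P)\psi=(P\psi)^{(-1)}-P\psi\in\bar K(t),
$$
and the first entry of $P^{(-1)}\Phi-P$ is $0$. So this is a $\bar K(t)$-linear
relation among $1,\psi_2,\dots,\psi_{d+1}$. By \eqref{eq:frob} and the
hypothesis, these functions vanish at $\theta^{q^m}$ to the distinct orders
$0,w_1,\dots,w_d$. A nonzero rational function has neither a zero nor a pole
there for large $m$, so the relation is trivial. Hence $P^{(-1)}\Phi=P$.

It follows that $R=P\psi'$ is fixed by twisting, so $R\in\F_q(t)$. For large $m$,
the $P_k$ are regular at $\theta^{q^m}$ and the $\psi_k'$ with $k\geqslant2$
vanish there. Therefore
$$
R(\theta)^{q^m}=R(\theta^{q^m})=F_1'(\theta^{q^m})=F_1'(\theta)^{q^m},
$$
and $F_1'(\theta)=R(\theta)\in K$.
\end{proof}

\begin{rem}
In \cite{F} it is also assumed that $F_1(\theta)\neq0$, which is not needed
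above. The remaining hypothesis cannot simply be deleted. Let $q>2$, $d=2$,
$n_1=1$ and $(z_1,z_2)=(1,0)$. Both $(0,0)$ and $(S(\Omega),1)$ lie in $\Sol_1$.
The first is Eulerian. The second is not, because
$S(\Omega)(\theta)=\Li_1(1)/\tilde\pi$ has absolute value
$q^{-q/(q-1)}\notin q^{\Z}$.
\end{rem}

\end{document}
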